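\documentclass[11pt]{article}
\usepackage[margin=0.75in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\exL}{\mathrm{ex}_L}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{The limit in the exact $(7,4)$-problem does not exist,\\ and a robust Veblen--Young theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delcourt and Postle proved that the limit in the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os always exists. We show that convergence fails for a natural variant of the $(7,4)$-problem. If $h(n)$ is the maximum size of an $n$-vertex triple system in which no four edges span \emph{exactly} seven vertices, then $1/12\le \liminf n^{-2}h(n)<\limsup n^{-2}h(n)=1/9$. Moreover, whenever $r-1$ is a prime power, there is a single linear $r$-uniform hypergraph with four edges whose linear Tur\'an density does not exist. The second result follows from a robust form of the Veblen--Young theorem with linear error bounds: a partial Steiner system that covers almost all pairs and rarely violates Veblen's axiom is close to a projective space.
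\end{abstract}

\section{Introduction}

Write $f^{(r)}(n;s,k)$ for the largest size of an $r$-uniform hypergraph on $n$ vertices in which any $k$ edges span more than $s$ vertices. Brown, Erd\H{o}s and S\'os~\cite{BES73} showed that $f^{(3)}(n;k+2,k)=\Theta(n^2)$ and conjectured that $n^{-2}f^{(3)}(n;k+2,k)$ converges. Delcourt and Postle~\cite{DP} confirmed this. One more vertex leads to the best known problem in the area.

\begin{conj}[Brown, Erd\H{o}s and S\'os]\label{conj:BES}
For every $k\ge 3$ we have $f^{(3)}(n;k+3,k)=o(n^2)$.
\end{conj}

Ruzsa and Szemer\'edi~\cite{RS78} proved the case $k=3$, and the case $k=4$ is the $(7,4)$-problem. We neither prove nor refute any case of Conjecture~\ref{conj:BES}. Our results concern the problems obtained by forbidding only some of the configurations in the $(7,4)$-problem. Their answers are quadratic, so one may again ask whether the limit exists. We show that it need not.

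Let $h(n)$ be the largest size of a $3$-uniform hypergraph on $n$ vertices in which no four edges span \emph{exactly} seven vertices.

\begin{thm}\label{thm:exact}
We have
$$\frac1{12}\le \liminf_{n\to\infty}\frac{h(n)}{n^2}<\limsup_{n\to\infty}\frac{h(n)}{n^2}=\frac19 .$$
Moreover, $h(n)/n^2\to 1/9$ along a sequence of values of $n$ if and only if along this sequence $n=(3+o(1))2^m$ for integers $m=m(n)$.
\end{thm}

The $(k+2,k)$-problem is by now well understood. Glock~\cite{G19} found the limit for $k=3$, and Glock, Joos, Kim, K\"uhn, Lichev and Pikhurko~\cite{GJKKLP} found it for $k=4$. Shangguan~\cite{S23} extended the theorem of Delcourt and Postle to all uniformities. Recently Chao, Huang and Liu~\cite{CHL} and Camelo, Wang and Zhao~\cite{CWZ} determined the remaining values. The general convergence proofs rest on the fact that one good finite example can be packed into $K_n$ for every large $n$. Theorem~\ref{thm:exact} shows that no such principle holds for $h$.

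\subsection{Higher Uniformities}

A hypergraph is \emph{linear} if two edges share at most one vertex. Let $\exL(n,F)$ be the largest size of a linear $r$-uniform hypergraph on $n$ vertices with no copy of $F$. The \emph{linear Tur\'an density} of $F$ is the limit of $\binom r2\exL(n,F)/\binom n2$, if it exists.

Let $V_r$ be the linear $r$-uniform hypergraph with four edges in which exactly five pairs of edges meet and no vertex lies in three edges. It has $4(r-2)+3$ vertices, so it is one of the configurations in the $r$-uniform $(7,4)$-problem. Throughout we put
$$q=r-1\ge 2,\qquad \theta_m=\frac{q^m-1}{q-1},\qquad \Delta_q(n)=\min_{m\ge1}|n-\theta_m| .$$

\begin{thm}\label{thm:linear}
For every $r\ge3$ there is $c>0$ such that the following hold for all $n$.
\begin{enumerate}
\item If $q$ is a prime power, then
$$c\,n\Delta_q(n)-n\le \binom n2-\binom r2\exL(n,V_r)\le r\,n\Delta_q(n).$$
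In particular, the linear Tur\'an density of $V_r$ does not exist.
\item If $q$ is not a prime power, then $\binom n2-\binom r2\exL(n,V_r)\ge cn^2-n$.
\end{enumerate}
\end{thm}

The same method bounds the number of Pasch configurations (four triples on six points) in a Steiner triple system. Stinson and Wei~\cite{SW92} showed that this number is at most $n(n-1)(n-3)/24$, with equality only for the binary projective spaces.

\begin{cor}\label{cor:pasch}
There is $c>0$ such that every Steiner triple system on $n$ points has at most
$$\frac{n(n-1)(n-3)}{24}-c\,n^2\Delta_2(n)+n^2$$
Pasch configurations.
\end{cor}

\subsection{Previous Work}

Linear Tur\'an numbers of small triple systems were studied by Gy\'arf\'as and S\'ark\"ozy~\cite{GS21}. A \emph{sail} consists of three triples through a vertex $v$ and a fourth triple that meets all three and avoids $v$. F\"uredi and Gy\'arf\'as~\cite{FG20} proved that a sail-free linear triple system has at most $n^2/9$ edges. We repeat their short argument because we need a stability version of it.

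In a linear hypergraph we call vertices \emph{points} and edges \emph{lines}. Two distinct points are \emph{joined} if some line contains both. Having no copy of $V_r$ is then \emph{Veblen's axiom}: if lines $L_1,L_2$ meet at $x$, and lines $M_1,M_2$ each meet both $L_1$ and $L_2$ away from $x$, then $M_1$ and $M_2$ meet. We use the following classical facts; see for example~\cite{BR98}.

\begin{thm}[Veblen and Young~\cite{VY10}]\label{thm:VY}
A finite linear $r$-uniform hypergraph in which any two points are joined and which has no copy of $V_r$ is a projective space. If its dimension is $d$, then it has $\theta_{d+1}$ points. If $d\ge3$, then $q$ is a prime power and the space is isomorphic to $\PG(d,q)$.
\end{thm}

\begin{thm}[Fundamental theorem of projective geometry]\label{thm:FT}
Every isomorphism between the projective spaces of two $\F_q$-vector spaces of dimension at least three is induced by a semilinear bijection, which is unique up to a scalar factor.
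\end{thm}

Our Lemma~\ref{lem:group} is a self-correction argument in the spirit of Blum, Luby and Rubinfeld~\cite{BLR93}. That an operation which is almost always associative is close to a group is known; see Gowers and Long~\cite{GL20}, who treat the much harder case where associativity holds a positive fraction of the time. We include a proof because we need linear error bounds and control of automorphisms.

\section{Proof}

For a linear $r$-uniform hypergraph $H$ on $n$ points, let $u(H)$ be the number of unordered pairs of distinct points that are not joined. Let $w(H)$ be the number of copies of $V_r$, and put
$$\eps(H)=\frac{u(H)+n}{n^2}+\frac{w(H)}{n^3}.$$
The following robust form of Theorem~\ref{thm:VY} is our main technical result.

\begin{thm}\label{thm:robust}
For every $r\ge3$ there is $K$ with the following property. Let $H$ be a linear $r$-uniform hypergraph on $n$ points with $\eps:=\eps(H)\le 1/K$. Then $q$ is a prime power and $|n-\theta_m|\le K\eps n$ for some $m\ge1$. Moreover, there is an injection from a set of at least $(1-K\eps)n$ points of $H$ to $\PG(m-1,q)$ that maps all but at most $K\eps n^2$ lines of $H$ onto lines.
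\end{thm}

The proof has three steps. We show that a bounded number of random points almost always generate a projective space (Lemma~\ref{lem:flats}). Local coordinates in these spaces give a family of permutations that behave like translations. Finally, Lemma~\ref{lem:group} turns these permutations into a group. Constants in $O(\cdot)$ depend only on $r$.

A \emph{$d$-flat} of $H$ is a set $S$ of $\theta_{d+1}$ points such that any two of them lie on a line contained in $S$, and the lines contained in $S$ form no copy of $V_r$. By Theorem~\ref{thm:VY}, it is a projective space of dimension $d$. A $(d+1)$-tuple of points is a \emph{basis} if it generates a $d$-flat. A flat is determined by any of its bases. Hence a given $j$-flat lies in at most $n^{d-j}$ flats of dimension $d$.

\begin{lem}\label{lem:flats}
Let $H$ be a linear $r$-uniform hypergraph on $n$ points, let $\eps=\eps(H)$ and let $1\le d\le5$. Then all but $O(\eps n^{d+1})$ of the $(d+1)$-tuples of points are bases.
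\end{lem}

\begin{proof}
Write $u=u(H)$ and $w=w(H)$. The case $d=1$ is immediate, so let $d\ge2$ and use induction. Each $(d-1)$-flat has $O(1)$ bases. It therefore suffices to show that all but $O(\eps n^{d+1})$ pairs $(S,x)$, consisting of a $(d-1)$-flat and a point, generate a $d$-flat. We discard four kinds of pairs.

\begin{enumerate}
\item \emph{The point $x$ lies in $S$ or is not joined to some point of $S$.} There are at most $(2u+n)n^{d-1}$ such pairs.
\end{enumerate}
For any other pair, the lines $xs$ with $s\in S$ are distinct and meet only at $x$. Their union $C$ has $q|S|+1=\theta_{d+1}$ points. Let $\pi:C\setminus\{x\}\to S$ be the projection from $x$.
\begin{enumerate}
\setcounter{enumi}{1}
\item \emph{Two points $y,z\in C$ are not joined.} Then $y,z\neq x$ and $\pi(y)\ne\pi(z)$. Given $x,y,z$, there are $O(1)$ choices for the line through $\pi(y)$ and $\pi(z)$, and then at most $n^{d-2}$ choices for $S$. So there are $O(un^{d-1})$ such pairs.
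\item \emph{Some copy of $V_r$ contains both the point $x$ and a line of $S$.} There are $O(wn^{d-2})$ such pairs.
\item \emph{Some copy of $V_r$ contains three points of $C\setminus\{x\}$ whose projections generate a plane of $S$.} Here $d\ge3$. Given the copy and $x$, there are $O(1)$ choices for the plane, and then at most $n^{d-3}$ choices for $S$. So there are $O(wn^{d-2})$ such pairs.
\end{enumerate}
In total we have discarded $O(\eps n^{d+1})$ pairs. Fix a remaining pair. For a line $\ell$ of $S$, let $C_\ell$ be the union of the lines $xp$ with $p\in\ell$.

\begin{claim}\label{claim:closed}
The line through two points of $C_\ell$ is contained in $C_\ell$.
\end{claim}

\begin{proof}
Let $y,z$ be the two points. By (2) they lie on a line $M$. We may assume that $x\notin M$ and $M\neq\ell$. Then $s=\pi(y)$ and $s'=\pi(z)$ are distinct, and by symmetry we may assume $y\ne s$. By (3), Veblen's axiom holds for any four lines that include $\ell$ and a line through $x$.

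If $z=s'$, then $M$ meets $\ell$. Otherwise we reach the same conclusion by applying the axiom to $xs,xs'$ and their transversals $\ell,M$. Let $p_0$ be the common point of $M$ and $\ell$. Since $M$ meets $xs$ only at $y$, we have $p_0\ne s$.

For $p\in\ell\setminus\{s,p_0\}$, apply the axiom to $\ell,xs$ and their transversals $M,xp$. It shows that $M$ meets $xp$. Thus $M$ meets all $r$ lines $xp$ with $p\in \ell$. It meets them in distinct points because $x\notin M$. Hence $M\subseteq C_\ell$.
\end{proof}

Any two points of $C$ lie in some $C_\ell$, so they lie on a line contained in $C$. Each $C_\ell$ has $q^2+q+1$ points, so by Claim~\ref{claim:closed} it is a projective plane.

Suppose that lines $L_1,L_2,M_1,M_2$ in $C$ form a copy of $V_r$, with $M_1\cap M_2=\emptyset$. Consider the three pairwise intersection points of $L_1,L_2,M_1$. By (4), they lie in a common $C_\ell$. By Claim~\ref{claim:closed}, this plane contains $L_1$, $L_2$ and $M_1$, and hence also $M_2$. But any two lines of a projective plane meet, a contradiction. So $C$ is a $d$-flat, and it is generated by $S$ and $x$.
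\end{proof}

We turn to the construction of a group. For permutations $f,g$ of a finite set $\Omega$, let $\rho(f,g)$ be the proportion of elements at which they differ. This metric is invariant under multiplication on either side. In probabilities, the free variables among $\alpha,\beta,\gamma$ are independent and uniform in $\Omega$. We fix $\eta=1/1000$.

\begin{lem}\label{lem:group}
Let $0<\delta\le\eta^2$, let $|\Omega|=N$, and let $(\tau_\alpha)_{\alpha\in\Omega}$ be permutations of $\Omega$ with
$$\Pr(\tau_\alpha\beta\ne\tau_\beta\alpha)\le\delta\qquad\text{and}\qquad \Pr(\tau_\alpha\tau_\beta\gamma\ne\tau_\beta\tau_\alpha\gamma)\le\delta .$$
Let $T\subseteq\Omega$ have size at least $(1-\delta)N$, and suppose that for each fixed $\alpha\in T$ both probabilities are at most $\eta$. Then there are an abelian group $G$ with $\big||G|-N\big|\le 86\delta N$ and an injection $\varphi:T\to G$ whose image generates $G$, such that the following hold.
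\begin{enumerate}
\item[(a)] For $j\le4$, elements $\alpha_1,\dots,\alpha_j\in T$ and signs $s_i=\pm1$, we have $\sum_i s_i\varphi(\alpha_i)=0$ if and only if $\rho(\tau_{\alpha_1}^{s_1}\cdots\tau_{\alpha_j}^{s_j},\id)\le1/10$.
\item[(b)] If $\sigma$ is a permutation of $\Omega$ with $\sigma T=T$ and $\sigma\tau_\alpha\sigma^{-1}=\tau_{\sigma\alpha}$ for all $\alpha\in T$, then some automorphism of $G$ maps $\varphi(\alpha)$ to $\varphi(\sigma\alpha)$ for all $\alpha\in T$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma_j$ be the set of products of at most $j$ permutations $\tau_\alpha^{\pm1}$ with $\alpha\in T$. For a permutation $f$, put $E(f)=\Pr(f\tau_\beta\gamma\ne\tau_\beta f\gamma)$. Invariance of $\rho$ gives $E(fg)\le E(f)+E(g)$ and $E(f^{-1})=E(f)$. Hence $E(f)\le j\eta$ for $f\in\Gamma_j$.

\begin{claim}\label{claim:gap}
If $f,g\in\Gamma_{10}$, then $\rho(f,g)\le0.022$ or $\rho(f,g)\ge0.978$.
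\end{claim}

\begin{proof}
Let $Z$ be the set of fixed points of $f^{-1}g$, and put $z=|Z|/N=1-\rho(f,g)$. If $\gamma\in Z$ and $\tau_\beta\gamma\notin Z$, then $f^{-1}g\tau_\beta\gamma\ne\tau_\beta f^{-1}g\gamma$. Therefore
$$20\eta\ge E(f^{-1}g)\ge\Pr(\gamma\in Z,\ \tau_\gamma\beta\notin Z)-\delta=z(1-z)-\delta ,$$
where we used that $\tau_\gamma$ is a permutation. So $z(1-z)\le0.021$, which gives the claim.
\end{proof}

Write $f\sim g$ if $\rho(f,g)\le1/10$. By Claim~\ref{claim:gap}, this is an equivalence relation on $\Gamma_{10}$.

\begin{claim}\label{claim:short}
If $f\in\Gamma_4$, then for at least $0.98N$ elements $\gamma$ we have $\gamma,f\gamma\in T$ and $f\sim\tau_{f\gamma}\tau_\gamma^{-1}$.
\end{claim}

\begin{proof}
The equalities
$$f\tau_\gamma\beta=f\tau_\beta\gamma=\tau_\beta f\gamma=\tau_{f\gamma}\beta$$
all hold with probability at least $1-E(f)-2\delta\ge1-5\eta$. By Markov's inequality, all but at most $(10\eta+2\delta)N$ elements $\gamma$ satisfy $\gamma,f\gamma\in T$ and $\rho(f\tau_\gamma,\tau_{f\gamma})\le1/2$. Now apply Claim~\ref{claim:gap}.
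\end{proof}

Let $G=\Gamma_2/\!\sim$. Define $[f][g]$ to be the class of the members of $\Gamma_2$ that are equivalent to $fg$; these exist by Claim~\ref{claim:short}. Changing the representatives moves $fg$ by at most $0.044$, so the product is well defined. Representatives of $([f][g])[h]$ and of $[f]([g][h])$ are each within $0.044$ of $fgh$, so the product is associative. Thus $G$ is a group with identity $[\id]$.

Put $\varphi(\alpha)=[\tau_\alpha]$. The image of $\varphi$ generates $G$. Property (a), written multiplicatively, follows by splitting the word into two members of $\Gamma_2$. Property (b) holds because conjugation by $\sigma$ preserves $\rho$ and $\Gamma_2$.

To see that $\varphi$ is injective, let $\alpha,\alpha'\in T$ with $\tau_\alpha\sim\tau_{\alpha'}$. Some $\beta$ satisfies $\tau_\beta\alpha=\tau_\alpha\beta=\tau_{\alpha'}\beta=\tau_\beta\alpha'$, and so $\alpha=\alpha'$. Next, by Claim~\ref{claim:short}, each element of $G$ equals $\varphi(\alpha)\varphi(\gamma)^{-1}$ for at least $0.98N$ pairs $(\alpha,\gamma)$. Hence $|G|\le1.03N$.

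Call a pair $(\alpha,\beta)$ \emph{good} if $\alpha,\beta,\tau_\alpha\beta\in T$ and $\tau_\alpha\tau_\beta$ is equivalent to both $\tau_\beta\tau_\alpha$ and $\tau_{\tau_\alpha\beta}$. The equalities
$$\tau_\alpha\tau_\beta\gamma=\tau_\alpha\tau_\gamma\beta=\tau_\gamma\tau_\alpha\beta=\tau_{\tau_\alpha\beta}\gamma$$
all hold with probability at least $1-3\delta$. By Markov's inequality, at most $(3\delta+10\delta+30\delta)N^2=43\delta N^2$ pairs are not good. For a good pair,
$$\varphi(\alpha)\varphi(\beta)=\varphi(\beta)\varphi(\alpha)=\varphi(\tau_\alpha\beta).$$
So more than $3/4$ of the pairs in $G^2$ commute. In a non-abelian group, at least half of the elements commute with at most half of the group. Hence $G$ is abelian.

Finally, each $g\in G\setminus\varphi(T)$ is a product $\varphi(\alpha)\varphi(\beta)$ for at least $2|T|-|G|\ge N/2$ pairs, and none of these pairs is good. So $|G\setminus\varphi(T)|\le86\delta N$, which gives the bound on $|G|$.
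\end{proof}

We can now combine the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
We may assume that $\eps$ is small in terms of $r$. Note that $\eps n\ge1$. By Lemma~\ref{lem:flats} with $d=5$, there are points $c,c',c''$ such that $(c,c',c'',x_1,x_2,x_3)$ is a basis for all but $O(\eps n^3)$ triples $(x_1,x_2,x_3)$. In particular there is a $5$-flat, so $q$ is a prime power by Theorem~\ref{thm:VY}. The points $c,c',c''$ generate a plane $\Pi\cong\PG(2,q)$. We fix an identification of $\Pi$ with the projective plane of $\F_q^3$ in which $c=\langle e_1\rangle$.

\medskip\noindent\emph{Local coordinates.}
Let $S\supseteq\Pi$ be a flat of dimension at least three. By Theorem~\ref{thm:VY}, it is the projective space of a vector space $W$. By Theorem~\ref{thm:FT}, after twisting the scalar multiplication of $W$ by a field automorphism, we may assume that $W\supseteq\F_q^3$ and that this inclusion induces our identification of $\Pi$.

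Any two such coordinate systems on $S$ are related by a semilinear bijection that induces the identity on $\Pi$. This map is a scalar on $\F_q^3$, and so it is linear. After rescaling, it fixes $\F_q^3$ pointwise. Thus $W$ is unique up to a linear isomorphism that fixes $\F_q^3$ pointwise.

Let $\Omega$ be the set of pairs $\alpha=(x,y)$ such that $x\notin\Pi$ and $c,x,y$ are three distinct points of a line. Write $x_\alpha=x$. Each point outside $\Pi$ that is joined to $c$ occurs as $x_\alpha$ exactly $q-1$ times. By the choice of $c,c',c''$,
$$N:=|\Omega|=(q-1)n+O(\eps n).$$
For $S$ and $W$ as above, the map
$$v\longmapsto(\langle v\rangle,\langle v+e_1\rangle)$$
is a bijection from $W\setminus\F_q^3$ to $\{\alpha\in\Omega:x_\alpha\in S\}$.

For $j\le3$, call $(\alpha_1,\dots,\alpha_j)\in\Omega^j$ \emph{generic} if $(c,c',c'',x_{\alpha_1},\dots,x_{\alpha_j})$ is a basis. Subtuples of generic tuples are generic, and all but $O(\eps N^3)$ triples are generic. For a generic tuple, the bijection above defines $\sum_i\lambda_i\alpha_i\in\Omega$ whenever the coefficients $\lambda_i\in\F_q$ are not all zero. By the uniqueness of $W$, the result is the same in every flat containing $\Pi$ and the points $x_{\alpha_i}$.

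\medskip\noindent\emph{Translations and scalars.}
Define
$$\tau_\alpha\beta=\begin{cases}\alpha+\beta&\text{if $(\alpha,\beta)$ is generic,}\\ \beta&\text{otherwise.}\end{cases}$$
For $\lambda\in\F_q^\times$, let $\sigma_\lambda\beta=\lambda\beta$ if the $1$-tuple $(\beta)$ is generic, and let $\sigma_\lambda\beta=\beta$ otherwise.

If $(\alpha,\beta)$ is generic, then so is $(\lambda\alpha,\mu\alpha+\nu\beta)$ whenever $\lambda\nu\ne0$. It follows that all these maps are permutations. It also follows that for generic $(\alpha)$ and all $\lambda,\mu\in\F_q^\times$,
\begin{equation}\label{eq:scalars}
\tau_{\lambda\alpha}\tau_{\mu\alpha}=\tau_{(\lambda+\mu)\alpha}\qquad\text{and}\qquad \sigma_\lambda\tau_\alpha\sigma_\lambda^{-1}=\tau_{\lambda\alpha},
\end{equation}
where $\tau_{0\alpha}$ means the identity. If $(\alpha,\beta,\gamma)$ is generic, then computing in the $5$-flat it generates with $\Pi$ gives
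\begin{equation}\label{eq:generic}
\tau_\alpha\beta=\tau_\beta\alpha\qquad\text{and}\qquad\tau_\alpha\tau_\beta\gamma=\tau_\beta\tau_\alpha\gamma=\tau_{\alpha+\beta}\gamma .
\end{equation}

Let $T$ be the set of $\alpha$ for which $(\alpha,\beta,\gamma)$ is generic with probability at least $1-\eta$. Then $|T|\ge(1-O(\eps))N$. Membership in $T$ depends only on $x_\alpha$, so $\sigma_\lambda T=T$. By~\eqref{eq:generic}, Lemma~\ref{lem:group} applies with $\delta=O(\eps)$, and gives $G$ and $\varphi$.

By (b) and~\eqref{eq:scalars}, each $\lambda\in\F_q^\times$ gives an automorphism $g\mapsto\lambda g$ of $G$ with $\lambda\varphi(\alpha)=\varphi(\lambda\alpha)$. Put $0g=0$. The identities
$$1g=g,\qquad(\lambda\mu)g=\lambda(\mu g),\qquad(\lambda+\mu)g=\lambda g+\mu g$$
hold for $g\in\varphi(T)$, the last one by (a) and~\eqref{eq:scalars}. Both sides of each identity are endomorphisms of $G$, and $\varphi(T)$ generates $G$. So the identities hold on all of $G$, and $G$ is a vector space over $\F_q$. If $m$ is its dimension, then $q^m=(q-1)n+O(\eps n)$. That is, $|n-\theta_m|=O(\eps n)$.

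\medskip\noindent\emph{The embedding.}
For $\alpha\in T$ we have $\rho(\tau_\alpha,\id)\ge1-\eta$, so $\varphi(\alpha)\ne0$ by (a). Put $\psi(x_\alpha)=\langle\varphi(\alpha)\rangle$. The elements of $\Omega$ with first entry $x_\alpha$ are exactly the nonzero multiples of $\alpha$, and $\varphi$ is injective. Hence $\psi$ is well defined and injective on a set of $(1-O(\eps))n$ points.

All but $O(\eps N^2)$ pairs $(\alpha,\beta)$ have the following two properties. The triple $(\alpha,\beta,\gamma)$ is generic with probability at least $9/10$, and $T$ contains $\alpha$ and every $\lambda\alpha+\beta$ with $\lambda\in\F_q$. For such a pair, (a) and~\eqref{eq:generic} give $\varphi(\lambda\alpha+\beta)=\lambda\varphi(\alpha)+\varphi(\beta)$ for all $\lambda$. The line through $x_\alpha$ and $x_\beta$ consists of $x_\alpha$ and the points $x_{\lambda\alpha+\beta}$, so $\psi$ maps it onto a line. This accounts for all but $O(\eps n^2)$ pairs of points, and hence for all but $O(\eps n^2)$ lines.
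\end{proof}

Theorem~\ref{thm:linear} and Corollary~\ref{cor:pasch} now follow quickly.

\begin{proof}[Proof of Theorem~\ref{thm:linear} and Corollary~\ref{cor:pasch}]
Let $q$ be a prime power. Since $\Delta_q(n)\le n$, Theorem~\ref{thm:robust} gives
\begin{equation}\label{eq:dist}
\Delta_q(n)\le K\eps(H)n
\end{equation}
for every linear $r$-uniform $H$, whether or not $\eps(H)\le1/K$. We have $u(H)=\binom n2-\binom r2e(H)$, so taking $w(H)=0$ in~\eqref{eq:dist} gives the lower bound in part 1.

For the upper bound, choose $m$ with $|n-\theta_m|=\Delta:=\Delta_q(n)$ and start from $\PG(m-1,q)$. If $n\ge\theta_m$, add $\Delta$ isolated points; then $u\le\Delta n$. Otherwise delete $\Delta$ points and all lines through them. Since $\theta_m\le2n$, at most $2\Delta n/q$ lines are deleted, so $u\le r\Delta n$.

Now $\Delta_q(n)=0$ for $n=\theta_m$, while $\Delta_q(n)=\Omega(n)$ for $n=\lfloor(\theta_m+\theta_{m+1})/2\rfloor$. So the linear Tur\'an density does not exist. If $q$ is not a prime power, then Theorem~\ref{thm:robust} gives $\eps(H)>1/K$ for every $H$, which proves part 2.

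For the corollary, let $H$ be a Steiner triple system with $P$ Pasch configurations. There are $n(n-1)(n-3)/8$ pairs of intersecting lines. For each, there are two ways to match the other two points of one line with those of the other. The two lines through the matched pairs complete either a Pasch configuration or a copy of $V_3$. Each Pasch configuration arises six times in this way, and each copy of $V_3$ arises once. Hence $w(H)=n(n-1)(n-3)/4-6P$. As $u(H)=0$, the corollary follows from~\eqref{eq:dist}.
\end{proof}

The hypergraphs in Theorem~\ref{thm:exact} need not be linear. The next lemma shows that this makes no asymptotic difference.

\begin{lem}\label{lem:linearize}
Let $H$ be a $3$-uniform hypergraph on $n$ vertices in which no four edges span exactly seven vertices. Then $H$ can be made linear by deleting at most $13n$ edges.
\end{lem}

\begin{proof}
Call a pair of vertices \emph{heavy} if it lies in at least five edges. If $zw_1$ and $zw_2$ were distinct heavy pairs, we could choose edges $zw_1x_1,zw_1x_2,zw_2x_3,zw_2x_4$ on seven distinct vertices. So heavy pairs are pairwise disjoint.

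Suppose that a vertex $x$ forms edges with two heavy pairs $p_1,p_2$. We can choose $x_1\notin p_2\cup\{x\}$ forming an edge with $p_1$, and then $x_2\notin p_1\cup\{x,x_1\}$ forming an edge with $p_2$. These four edges span exactly seven vertices, a contradiction. Hence at most $n$ edges contain a heavy pair.

A \emph{diamond} is a pair of edges sharing two vertices. The vertex sets of two diamonds cannot meet in exactly one vertex. For each vertex $v$ that lies in a diamond, fix one such diamond and mark the three pairs joining $v$ to its other vertices. At most $3n$ pairs are marked.

Any diamond $\{abx,aby\}$ shares a second vertex with the diamond fixed for $a$. So one of $ab,ax,ay$ is marked. Deleting every edge that contains a marked pair therefore destroys all diamonds, and it removes at most $n+4\cdot3n$ edges.
\end{proof}

It remains to treat linear triple systems, for which we use Lemma~\ref{lem:group} a second time.

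\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Four edges of a linear triple system span exactly seven vertices if and only if they form a sail or a copy of $V_3$. Indeed, they form a sail if some vertex has degree three, and a copy of $V_3$ otherwise.

\medskip\noindent\emph{Constructions.}
Take three disjoint copies of a set $S\subseteq\F_2^{m+1}$, and let the edges be the transversal triples with sum zero. This system is linear and $3$-partite, so it has no sail. It has no copy of $V_3$, because $a+b=a'+b'$ implies $a+b'=a'+b$.

Let $S$ consist of a hyperplane, of size $M=2^m$, and $x\le M$ further vectors. The number of edges is $M^2+3x^2\ge\frac34(M+x)^2$. Hence $\liminf n^{-2}h(n)\ge1/12$. Taking $x=0$, and adding or deleting $o(n)$ vertices, gives $h(n)\ge(1/9-o(1))n^2$ whenever $n=(3+o(1))2^m$.

\medskip\noindent\emph{The upper bound and stability.}
By Lemma~\ref{lem:linearize}, it suffices to consider a linear triple system $H$ with no sail and no copy of $V_3$. For a point $v$ of degree $d(v)$, let $B_v$ consist of $v$ and all points not joined to $v$. Then $|B_v|=n-2d(v)$. Since there is no sail, every edge meets $B_v$. Choosing $v$ of maximum degree $D$ gives
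$$e(H)\le D(n-2D)\qquad\text{and}\qquad D\ge 3e(H)/n.$$
The function $D(n-2D)$ is decreasing for $D\ge n/4$, so $e(H)\le n^2/9$. Thus $\limsup n^{-2}h(n)=1/9$.

Suppose now that $e(H)=(1/9-o(1))n^2$ along some sequence. The same inequalities give $D=(1/3+o(1))n$. Hence all but $o(n)$ points have degree $(1/3+o(1))n$, and some edge $v_1v_2v_3$ consists of three such points. The sets $B_{v_1},B_{v_2},B_{v_3}$ each have size $(1/3+o(1))n$. They cover all points, because the edge $v_1v_2v_3$ meets $B_v$ for every $v$. So only $o(n)$ points lie in more than one of them.

Every edge meets all three sets. After deleting $o(n)$ points, we may therefore assume that $H$ is $3$-partite with parts $A,B,C$ of equal size $N=(1/3+o(1))n$, and has $(1-o(1))N^2$ edges.

\medskip\noindent\emph{The order of the parts.}
Below, ``almost all'' means a proportion $1-o(1)$. For $a\in A$, choose an involution $R_a$ of $B\cup C$ that exchanges $B$ with $C$ and satisfies $R_ax=y$ whenever $axy$ is an edge.

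For almost all $(a,a',x)\in A^2\times(B\cup C)$, we have $a\ne a'$ and the four pairs
$$(a,x),\qquad(a',x),\qquad(a',R_ax),\qquad(a,R_{a'}x)$$
are joined. Indeed, each pair is uniformly distributed in $A\times(B\cup C)$. The four corresponding edges form a copy of $V_3$ unless
\begin{equation}\label{eq:commute}
R_aR_{a'}x=R_{a'}R_ax .
\end{equation}
So~\eqref{eq:commute} holds for almost all $(a,a',x)$.

Choose $a_0\in A$ such that~\eqref{eq:commute} holds with $a'=a_0$ for almost all $(a,x)$. Let $S_a$ be the restriction of $R_aR_{a_0}$ to $B$. For almost all $(a,a',x)\in A^2\times B$ we then have
$$S_a^2x=x\qquad\text{and}\qquad S_aS_{a'}x=R_aR_{a'}x=R_{a'}R_ax=S_{a'}S_ax .$$

Next choose $b_0\in B$ such that $S_aS_{a'}b_0=S_{a'}S_ab_0$ for almost all $(a,a')$, and such that $R_{a_0}b_0$ is joined to almost all of $A$. By linearity, $a\mapsto S_ab_0$ is injective on almost all of $A$. So we can relabel the permutations $S_a$ as $(\tau_\beta)_{\beta\in B}$ in such a way that $\tau_\beta b_0=\beta$ for almost all $\beta$. For almost all $(\alpha,\beta)$ it follows that
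$$\tau_\alpha\beta=\tau_\alpha\tau_\beta b_0=\tau_\beta\tau_\alpha b_0=\tau_\beta\alpha .$$

By Markov's inequality, Lemma~\ref{lem:group} applies with $\Omega=B$, with $\delta=o(1)$, and with a set $T$ all of whose elements also satisfy $\rho(\tau_\alpha^2,\id)\le1/10$. By (a), the resulting abelian group $G$ is generated by elements $g$ with $2g=0$. Hence $|G|=2^m$ for some $m$, and $n=(3+o(1))N=(3+o(1))2^m$.

This proves the second assertion of the theorem. No sequence of powers of two has the form $(3+o(1))2^m$, so $\liminf n^{-2}h(n)<1/9$.
\end{proof}

\section{Concluding Remarks}

The conclusions of Theorem~\ref{thm:robust} are of the right order in $\eps$. Adding or deleting $\Delta$ points of a projective space, as in the proof of Theorem~\ref{thm:linear}, gives $\eps=O((\Delta+1)/n)$.

We have not determined $\liminf n^{-2}h(n)$, nor the asymptotic value of $\exL(n,V_r)$ when $n$ is far from every $\theta_m$. Our method applies only when almost all of the relevant pairs are covered. It would be interesting to know whether subsets of binary spaces are asymptotically optimal for $h(n)$ for all $n$. When $r-1$ is not a prime power, we do not know whether the linear Tur\'an density of $V_r$ exists.

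Finally, our triple systems contain many Pasch configurations, and these span fewer than seven vertices. They therefore give no lower bound for $f^{(3)}(n;7,4)$. For the current lower bounds in Conjecture~\ref{conj:BES}, see Kong, Shangguan and Wang~\cite{KSW}.

\end{document}
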